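\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{teointro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\title{Algebraic equivalence without Bertini theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebraically trivial cycle class over a separable algebraic extension of a
field $K$ is a difference of two fibers of a family defined over $K$, with base
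a smooth geometrically integral curve. When $K$ is perfect, the base can be a
projective curve or an abelian variety. We give a short proof of this theorem of
Achter, Casalaina-Martin and Vial. The proof uses neither Bertini theorems nor
symmetric products. It does not distinguish between finite and infinite fields,
or between separated and non-separated parameter spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $X$ a $K$-scheme of finite type. If $T$ is a smooth
integral $K$-scheme of finite type, a class $Z\in\CH_{i+\dim T}(T\times_KX)$ may
be regarded as a family of $i$-dimensional cycle classes on $X$: it has a
refined Gysin fiber $Z_t\in\CH_i(X)$ at each $t\in T(K)$. The classes of the
form $Z_{t_1}-Z_{t_0}$ are called \emph{algebraically trivial}
\cite[Def.~10.3]{fulton}.

When $K$ is algebraically closed, Weil \cite[Lem.~9]{weil} proved that all such
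classes already arise from curves, and also from abelian varieties. Achter,
Casalaina-Martin and Vial \cite[Thm.~1]{ACV} extended this to perfect fields.

\begin{teointro}[Corollary \ref{C:perfect}]\label{T:1}
If $K$ is perfect, every algebraically trivial class in $\CH_i(X)$ can be
written as $Z_{t_1}-Z_{t_0}$ with $T$ a smooth projective curve, and also with
$T$ an abelian variety.
\end{teointro}

Their main theorem \cite[Thm.~2]{ACV} goes further. The class may be defined
only over an extension of $K$, and the family is still defined over $K$.

\begin{teointro}[Theorem \ref{T:main}]\label{T:2}
Let $L/K$ be separable algebraic, and let $a\in\CH_i(X_L)$ be algebraically
trivial. Then
\[
a=Z_{t_1}-Z_{t_0}\quad\text{in }\CH_i(X_L)
\]
for some smooth geometrically integral affine curve $T$ over $K$, some
$Z\in\CH_{i+\dim T}(T\times_KX)$, and some points $t_0\in T(K)$ and
$t_1\in T(L)$. If $K$ is perfect, the same holds with $T$ a smooth geometrically
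integral projective curve, and with $T$ an abelian variety.
\end{teointro}

The purpose of this paper is to give a simpler proof. The only earlier proof we
know is that of \cite{ACV}. There, curves are obtained from Bertini theorems,
combined with Nagata compactification and Chow's lemma; over finite fields this
requires the theorems of Poonen \cite{poonen} and Charles--Poonen \cite{CP}. A
non-separated $T$ yields only a chain of curves meeting at closed points, and
this chain is handled through symmetric products of curves that may be
geometrically reducible. Abelian varieties are reached by applying the
projective bundle formula to an Abel--Jacobi map.

Our proof consists of three constructions.
\begin{enumerate}
\item Two points of a smooth variety, one rational and one separable, lift to a
smooth connected curve \emph{mapping} to the variety
(Proposition~\ref{P:curve}). We prove this directly, over every field, from the
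Riemann--Roch theorem for curves and Hensel's lemma. The curve need not be
embedded, so separatedness is irrelevant and no chains occur.
\item A family over a projective curve, composed with the Poincar\'e bundle,
gives a family over the Jacobian (Lemma~\ref{L:jacobian}).
\item A family over a curve defined over $L$ gives a family over its Weil
restriction to $K$ (Lemma~\ref{L:weil}).
\end{enumerate}

Each construction has antecedents. The method of producing curves by projecting
to affine space and applying Hilbert's irreducibility theorem is used by Wiesend
\cite[Lem.~20]{wiesend}, Drinfeld \cite[Thm.~2.15, App.~A]{drinfeld} and
Esnault--Kerz \cite[App.~B]{EK}. In (1) we follow that method. Our contribution
is to choose the projection totally ramified at a valuation centered at the
rational point, so that an Eisenstein argument replaces Hilbert's theorem. The
idea in (2), parameterizing cycles by divisor classes on a curve, is classical
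(compare \cite[Lem.~7.10]{BO}). The idea in (3) is that of
\cite[Lem.~4.14]{ACV}, where the Weil restriction appears as a component of a
symmetric product; we work with its functor of points instead.

No result of \cite{ACV} is used below. The proof of Theorem~\ref{T:2} ends in
\S\ref{S:main}. In \S\S\ref{S:imperfect}--\ref{S:rho} we deduce the remaining
forms of the theorem \cite[Prop.~4.10, Thm.~4.11]{ACV}, which concern imperfect
fields, coefficient rings, and $\rho$-, $\sigma$- and $\tau$-triviality.

\subsection*{Notation and conventions}
Throughout, $X$ is a scheme of finite type over $K$. A \emph{variety} is an
integral scheme of finite type over a field, not necessarily separated, and a
\emph{curve} is a quasi-projective variety of dimension one. A smooth variety
with a rational point is geometrically integral. For a finite extension $L/K$
and a $K$-scheme $S$ of finite type, $\Tr_{L/K}$ denotes push-forward of cycles
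along $S_L\to S$. It satisfies $\Tr_{L/K}(b_L)=[L:K]\,b$.

\section{Curves joining two points}\label{S:curves}

This section makes no reference to cycles. We first construct a projection to
affine space adapted to a rational point.

\begin{lem}\label{L:projection}
Let $W$ be a smooth $K$-variety of dimension $n\ge1$ with function field $E$.
Let $w_0\in W(K)$, and let $\ord$ be the valuation of $E$ given by the order of
vanishing at $w_0$. There are a transcendence basis
$(u,x)=(u_1,\dots,u_{n-1},x)$ of $E/K$, an element $z\in E^\times$ and an
integer $d\ge1$ such that:
\begin{enumerate}
\item $E/K(u,x)$ is separable of degree $d$;
\item $\ord(x/z^d-1)>0$;
\item if $h\in E$ and $\ord(h)>0$, then the non-leading coefficients of the
minimal polynomial of $h$ over $K(u,x)$ lie in $xK(u)[x]_{(x)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_1,\dots,z_n$ be regular parameters at $w_0$, and put $z=z_n$ and
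$u_j=z_j/z$. The graded ring of $\cO_{W,w_0}$ is a polynomial ring in the $z_j$.
Hence the $u_j$ are algebraically independent, $\ord$ is trivial on $K(u)$, and
$K(u)$ maps isomorphically onto the residue field of $\ord$. In other words,
$\ord$ is a place $e$ of degree one of the one-variable function field $E/K(u)$.

By Riemann--Roch, for every large $d$ there is an $x\in E$ whose divisor of
zeros is $d\cdot e$, and then $[E:K(u,x)]=d$
\cite[Prop.~1.6.6, Thm.~1.4.11]{stichtenoth}. Taking $d$ invertible in $K$ gives
(1). Multiplying $x$ by an element of $K(u)^\times$ gives (2).

For (3), extend the $x$-adic valuation of $K(u)(x)$ to an algebraic closure. Its
pull-back under any $K(u,x)$-embedding of $E$ is a positive multiple of $\ord$,
because $e$ is the only zero of $x$. So all conjugates of $h$ have positive
valuation, and so do their elementary symmetric functions.
\end{proof}

\begin{pro}\label{P:curve}
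Let $W$ be a smooth $K$-variety and $L/K$ a finite separable extension, and let
$w_0\in W(K)$ and $w_1\in W(L)$. There are a smooth affine curve $C$ over $K$, a
morphism $\phi:C\to W$, and points $c_0\in C(K)$ and $c_1\in C(L)$ with
$\phi(c_j)=w_j$.
\end{pro}

The curve $C$ will lie over a rational curve in the affine space with
coordinates $(u,x)$. At one of its points, this rational curve approximates the
image of an arc through $w_1$. At another, it meets the hyperplane $x=0$ to a
high order prime to $d$, which forces $C$ to have a rational point mapping to
$w_0$.

\begin{proof}
We may assume that $n=\dim W\ge1$, and we use the notation of
Lemma~\ref{L:projection}. Choose affine open neighborhoods $U_j$ of $w_j$. Let
$H\subset E$ consist of $x/z^d-1$ and finitely many generators of the
$K$-algebra $\cO(U_0)$, chosen to vanish at $w_0$. By
Lemma~\ref{L:projection}(2) and (3), there is a $Q\in K[u,x]$ with $Q(u,0)\ne0$
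such that each $h\in H$ satisfies an equation
\begin{equation}\label{E:small}
h^r+\frac{xP_1}{Q}\,h^{r-1}+\dots+\frac{xP_r}{Q}=0,\qquad P_j\in K[u,x].
\end{equation}
By Lemma~\ref{L:projection}(1), there is a nonempty affine open
$V\subset U_0\cap U_1$ on which $\pi=(u,x)$ is a finite \'etale morphism of
degree $d$ onto an open subset of $\mathbb A^n_K$, and on which $x$, $z$ and $Q$
are units.

\smallskip
\emph{Step 1: arcs through $w_1$.}
Give $\Lambda=L((t))$ its $t$-adic topology, and set
\[
\Omega=\{\omega\in V(\Lambda):\ g(\omega)\in g(w_1)+tL[[t]]
\text{ for all }g\in\cO(U_1)\}.
\]
This set is open, since the condition can be tested on generators of $\cO(U_1)$.
It is also nonempty. Indeed, take a nonzero $g\in\cO(U_1)$ vanishing outside
$V$. Its image in $\widehat\cO_{W_L,w_1}\cong L[[t_1,\dots,t_n]]$ is nonzero,
and remains so under a suitable substitution $t_j=t^{m_j}$ with $m_j>0$. That
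substitution defines a point of $\Omega$. By Hensel's lemma an \'etale morphism
is open on $\Lambda$-points, so $\pi(\Omega)$ is a nonempty open subset of
$\Lambda^n$.

\smallskip
\emph{Step 2: the rational curve.}
Write $L=K(\theta)$, let $f$ be the minimal polynomial of $\theta$, and put
$s=\theta+t$. As $f$ is separable, $f(s)$ is a uniformizer of $\Lambda$, so the
rational function field $K(s)$ is dense in $\Lambda$. A nonempty open subset of
$\Lambda^n$ lies in no hypersurface. Therefore $\pi(\Omega)$ contains a point
$(\alpha,\beta)\in K(s)^{n-1}\times K(s)$ with $Q(\alpha,0)\ne0$ and
$\beta\ne0$. Fix $N\ge1$ so large that
\[
(\alpha,\beta_m)\in\pi(\Omega)\quad\text{for all }m\ge0,
\qquad\text{where}\quad\beta_m=\frac{\beta}{1+s^mf(s)^N}.
\]
Let $v=-\deg$ be the valuation of $K(s)$ at $s=\infty$. Then
$v(\beta_m)=v(\beta)+N\deg f+m$. Since $Q(\alpha,0)\ne0$, the finitely many
coefficients $xP_j/Q$ of the equations \eqref{E:small}, evaluated at
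$(\alpha,\beta_m)$, tend to $0$ for $v$ as $m\to\infty$. Fix $m$ such that they
all have positive valuation and $v(\beta_m)$ is prime to $d$.

Choose $\omega\in\Omega$ with $\pi(\omega)=(\alpha,\beta_m)$. Since $\pi$ has
degree $d$, we have $\omega\in V(F)$ for a field $F$ with
\[
K(s)\subset F\subset\Lambda,\qquad [F:K(s)]\le d.
\]

\smallskip
\emph{Step 3: the two points.}
Let $\overline C$ be the regular projective curve over $K$ with function field
$F$. The $t$-adic valuation defines a point $c_1$ of $\overline C$ with residue
field $L$. Any extension of $v$ to $F$ defines a point $c_0$, and $c_0\ne c_1$
because $s$ has a pole at $c_0$ but not at $c_1$.

By \eqref{E:small} and the choice of $m$, we have $v(h(\omega))>0$ for every
$h\in H$. For $h=x/z^d-1$ this gives
\[
v(z(\omega))=v(\beta_m)/d.
\]
So the ramification index of $c_0$ over $s=\infty$ is divisible by $d$. As
$[F:K(s)]\le d$, the residue degree is $1$; that is, $c_0$ is a $K$-point.

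For $j=0,1$ and $g\in\cO(U_j)$, the function $g(\omega)\in F$ is regular at
$c_j$, with value $g(w_j)$. For $j=0$ this holds because it holds for the
generators in $H$, and for $j=1$ it is the definition of $\Omega$. Thus $\omega$
extends to a morphism $C_j\to U_j$ on a neighborhood $C_j$ of $c_j$, taking
$c_j$ to $w_j$. We may assume $c_{1-j}\notin C_j$. The two morphisms agree at
the generic point, so after removing finitely many points of $C_0\cap C_1$ they
glue to $\phi:C_0\cup C_1\to W$.

Finally, $\overline C$ is smooth at $c_0$ and $c_1$, as these are regular points
with separable residue fields. Take for $C$ a smooth affine open subset of
$C_0\cup C_1$ containing both.
\end{proof}

\section{Algebraic equivalence: curves and abelian varieties}

\subsection{Fibers of families}
Let $T$ be a smooth $K$-variety and $Z\in\CH_{i+\dim T}(T\times_KX)$. For a
field extension $L/K$ and $t\in T(L)$, the fiber $Z_t\in\CH_i(X_L)$ is
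$t^!Z_L$, where $t$ is viewed as a regular embedding $\Spec L\to T_L$. We use
the following standard facts from \cite{fulton}.
\begin{itemize}
\item[(F1)] Refined Gysin maps commute with proper push-forward, flat
pull-back, Chern classes and extension of the ground field. They are unchanged
by a flat base change of the regular embedding (Thm.~6.2, Prop.~6.3,
Exa.~6.2.9).
\item[(F2)] For a morphism $\phi:S\to T$ of smooth varieties there is a family
$\phi^!Z$ over $S$ with $(\phi^!Z)_s=Z_{\phi(s)}$. It is obtained by pulling
back to $S\times T$ and then restricting to the graph of $\phi$, which is
regularly embedded in an open subset of $S\times T$ (Thm.~6.5, Prop.~6.5).
\item[(F3)] If $T$ is a curve, then $Z_t$ is the intersection of $Z_L$ with the
Cartier divisor $\{t\}\times X_L$. In particular its push-forward to
$(T\times_KX)_L$ is $c_1(\cO(t))\cap Z_L$ (Prop.~6.1, Prop.~2.6).
\end{itemize}

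\begin{dfn}
Let $L/K$ be algebraic. A smooth $K$-variety $T$ \emph{parameterizes} a class
$a\in\CH_i(X_L)$ if $a=Z_{t_1}-Z_{t_0}$ in $\CH_i(X_L)$ for some
$Z\in\CH_{i+\dim T}(T\times_KX)$, $t_0\in T(K)\subset T(L)$ and $t_1\in T(L)$.
\end{dfn}

Such a $T$ has a $K$-point, so it is geometrically integral. When $L=K$, a class
is parameterized by some $T$ exactly when it is algebraically trivial.

\subsection{Passing to curves}

\begin{lem}\label{L:curve}
Let $L/K$ be finite separable. If $a\in\CH_i(X_L)$ is parameterized by a smooth
$K$-variety, then it is parameterized by a smooth affine curve over $K$. If $K$
is perfect, it is also parameterized by a smooth projective curve over $K$.
\end{lem}

\begin{proof}
Pull the family back along the morphism $\phi$ of Proposition~\ref{P:curve}, and
use (F2). If $K$ is perfect, the regular completion of the curve is smooth.
Extending the family to it by taking closures leaves the two fibers unchanged,
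by (F1).
\end{proof}

\subsection{Passing to abelian varieties}

\begin{lem}\label{L:jacobian}
Let $L/K$ be algebraic. If $a\in\CH_i(X_L)$ is parameterized by a smooth
projective curve $T$ over $K$, then it is parameterized by the Jacobian $J$ of
$T$.
\end{lem}

\begin{proof}
Write $a=Z_{t_1}-Z_{t_0}$. Since $T$ has a $K$-point, there is a Poincar\'e line
bundle $\cP$ on $J\times_KT$; the map $\xi\mapsto\cP_\xi$ is an isomorphism
$J(L)\to\Pic^0(T_L)$ \cite[\S1]{milne}. Using the projections from
$J\times T\times X$, put
\[
Z'=(\pr_{J\times X})_*\bigl(c_1(\cP)\cap\pr_{T\times X}^*Z\bigr)
\in\CH_{i+\dim J}(J\times_KX).
\]
By (F1), $Z'_\xi=(\pr_{X_L})_*(c_1(\cP_\xi)\cap Z_L)$ for all $\xi\in J(L)$.
Hence $Z'_0=0$. If $\cP_\xi\cong\cO(t_1-t_0)$, then $Z'_\xi=a$ by (F3).
\end{proof}

Taking $L=K$ in the two lemmas proves Theorem~\ref{T:1}:

\begin{cor}\label{C:perfect}
If $K$ is perfect, every algebraically trivial class in $\CH_i(X)$ is
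parameterized by a smooth projective curve and by an abelian variety. \qed
\end{cor}

\section{Algebraic equivalence: changing the field}

\subsection{Restriction of scalars}
Let $L/K$ be finite, and let $D$ be a smooth geometrically integral affine curve
over $L$. Its Weil restriction is the smooth affine $K$-scheme $W$ with
$W(A)=D(L\otimes_KA)$ for all $K$-algebras $A$ \cite[\S7.6]{BLR}. It is
geometrically integral. When $L/K$ is separable this is clear, since
$W_{\overline K}$ is the product of the conjugates of $D$. The general case is
\cite[Prop.~A.5.9]{CGP}; neither it nor part (2) of the next lemma is needed for
Theorem~\ref{T:2}.

\begin{lem}\label{L:weil}
Let $L/K$ be finite, and let $a\in\CH_i(X_L)$ be algebraically trivial.
\begin{enumerate}
\item If $L/K$ is separable, then $a$ is parameterized by a smooth $K$-variety.
\item In all cases, $\Tr_{L/K}(a)\in\CH_i(X)$ is algebraically trivial.
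\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{L:curve} over the ground field $L$, we have $a=Y_{y_1}-Y_{y_0}$
for a family $Y$ over a smooth affine curve $D/L$ and points $y_0,y_1\in D(L)$.
Let $W$ be the Weil restriction of $D$, let $\varepsilon:W_L\to D$ be the
universal morphism, and put
\[
Z=\Tr_{L/K}(\varepsilon^!Y)\in\CH_{i+\dim W}(W\times_KX).
\]
Let $M/K$ be a field extension such that $L\otimes_KM$ is a product of fields
$M_j$. A point $w\in W(M)$ is then a tuple of points $w^{(j)}\in D(M_j)$. The
fiber of the finite flat morphism $W_L\to W$ over $w$ is $\coprod_j\Spec M_j$,
and $\varepsilon$ restricts to $w^{(j)}$ on $\Spec M_j$. So (F1) and (F2) give
\begin{equation}\label{E:trace}
Z_w=\sum_j\Tr_{M_j/M}\bigl(Y_{w^{(j)}}\bigr).
\end{equation}

For (1), take $M=L$. Then $L\otimes_KL$ is a product of fields, one of which is
the quotient $M_0=L$ given by multiplication. Let $w_0\in W(K)=D(L)$ be the
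point $y_0$; viewed in $W(L)$, it is the tuple $(y_0,y_0,\dots,y_0)$. Let
$w_1=(y_1,y_0,\dots,y_0)\in W(L)$. In $Z_{w_1}-Z_{w_0}$ the terms of
\eqref{E:trace} with $j\ne0$ cancel, leaving $Y_{y_1}-Y_{y_0}=a$.

For (2), take $M=K$, and apply \eqref{E:trace} to the points $y_0,y_1$ of
$W(K)=D(L)$.
\end{proof}

\subsection{Main theorem}\label{S:main}
We can now prove Theorem~\ref{T:2}.

\begin{teo}\label{T:main}
Let $L/K$ be separable algebraic. Every algebraically trivial class
$a\in\CH_i(X_L)$ is parameterized by a smooth affine curve over $K$. If $K$ is
perfect, it is also parameterized by a smooth projective curve over $K$ and by
an abelian variety over $K$.
\end{teo}

\begin{proof}
The variety, the family and the two points that exhibit the algebraic triviality
of $a$ are defined over a finite subextension of $L/K$. So we may assume that
$L/K$ is finite. Now apply Lemma~\ref{L:weil}(1), then Lemma~\ref{L:curve}, and,
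if $K$ is perfect, Lemma~\ref{L:jacobian}.
\end{proof}

\subsection{Imperfect fields}\label{S:imperfect}
The hypotheses of separability and perfectness can be dropped at the cost of a
power of the characteristic. The use of Frobenius here follows
\cite[Lem.~3.8]{ACV}.

\begin{pro}\label{P:imperfect}
Let $K$ have characteristic $p>0$, let $L/K$ be algebraic, and let
$a\in\CH_i(X_L)$ be algebraically trivial. For some $k\ge0$, the class $p^ka$ is
parameterized by a smooth projective curve over $K$ and by an abelian variety
over $K$.
\end{pro}

\begin{proof}
As before, we may assume that $L/K$ is finite. Let $L_s$ be the separable
closure of $K$ in $L$. The class $b=\Tr_{L/L_s}(a)$ is algebraically trivial by
Lemma~\ref{L:weil}(2). Moreover $b_L=[L:L_s]\,a$. Indeed, on the level of cycles
both sides have the same trace, and $\Tr_{L/L_s}$ is injective on cycles because
$X_L\to X_{L_s}$ is a homeomorphism. By Theorem~\ref{T:main} for $b$, we can
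therefore write
\[
[L:L_s]\,a=Z_{t_1}-Z_{t_0},
\]
with $Z$ a family over a smooth affine curve $T/K$, $t_0\in T(K)$ and
$t_1\in T(L)$.

The curve $T$ acquires a smooth projective completion over the perfect closure
of $K$, hence over $K^{1/q}$ for some power $q$ of $p$. Transporting this along
the $q$-th power isomorphism $K^{1/q}\to K$, we see that the Frobenius twist
$T^{(q)}$ has a smooth projective completion over $K$. The relative Frobenius
$\Phi:T\to T^{(q)}$ is finite, flat and radicial of degree $q$. So for
$t\in T(L)$ the divisor $\Phi(t)$ pulls back to $q\cdot t$ on $T_L$, and (F3)
and the projection formula give $(\Phi_*Z)_{\Phi(t)}=qZ_t$. Extending $\Phi_*Z$
to the completion, we find that this projective curve parameterizes
$q[L:L_s]\,a$. By Lemma~\ref{L:jacobian}, so does its Jacobian.
\end{proof}

\subsection{Comparison with $\rho$-, $\sigma$- and $\tau$-triviality}
\label{S:rho}
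Let $L/K$ be algebraic. Following \cite[Def.~4.1]{ACV}, call $a\in\CH_i(X_L)$
\emph{$\rho_{L/K}$-trivial} if $a=Z_{t_1}-Z_{t_0}$ for a family $Z$ over a
smooth geometrically integral $K$-variety $T$ and points $t_0,t_1\in T(L)$. Call
it \emph{$\sigma_{L/K}$-trivial} if $a_{\overline L}$ is
$\rho_{\overline L/K}$-trivial, and \emph{$\tau_{L/K}$-trivial} if $Na$ is
$\rho_{L/K}$-trivial for some integer $N\ne0$. For a commutative ring $R$, a
class in $\CH_i(X_L)\otimes R$ is said to have one of these properties, or to be
algebraically trivial, if it is an $R$-linear combination of integral classes
with that property.

\begin{teo}\label{T:compare}
For classes in $\CH_i(X_L)\otimes R$, the following hold.
\begin{enumerate}
\item $\rho_{L/K}$-triviality implies algebraic triviality. The converse holds
if $L/K$ is separable or $\operatorname{char}K$ is invertible in $R$.
\item $\rho_{L/K}$-triviality implies $\sigma_{L/K}$-triviality, which implies
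$\tau_{L/K}$-triviality.
\item Suppose $K$ is perfect or $\operatorname{char}K$ is invertible in $R$.
Then each of the three notions is unchanged if $T$ is required to be a
projective curve, or required to be an abelian variety.
\end{enumerate}
\end{teo}

\begin{proof}
By linearity, it suffices to start from an integral class $a$ with the property
in question.

(1) The first assertion follows by base change of $T$ to $L$. The converse
follows from Theorem~\ref{T:main} and Proposition~\ref{P:imperfect}.

(2) The first implication follows by base change to $\overline L$. Suppose $a$
is $\sigma_{L/K}$-trivial. The two points, and the rational equivalence between
$a_{\overline L}$ and $Z_{t_1}-Z_{t_0}$, are defined over a finite extension
$M/L$. So $a_M$ is algebraically trivial, and by Lemma~\ref{L:weil}(2) so is
$\Tr_{M/L}(a_M)=[M:L]\,a$. By Theorem~\ref{T:main} or
Proposition~\ref{P:imperfect}, some positive multiple of this class is
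$\rho_{L/K}$-trivial.

(3) In the three cases, the class $a$, $a_{\overline L}$ or $Na$, respectively,
is algebraically trivial by (1). Apply Theorem~\ref{T:main} to it if $K$ is
perfect, and Proposition~\ref{P:imperfect} otherwise.
\end{proof}

\begin{thebibliography}{ACMV19}

\bibitem[ACMV19]{ACV}
J.~D. Achter, S.~Casalaina-Martin, and C.~Vial, \emph{Parameter spaces for
algebraic equivalence}, Int. Math. Res. Not. IMRN (2019), no.~6, 1863--1893.
Statements are numbered as in arXiv:1610.06586.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[BO74]{BO}
S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[CGP15]{CGP}
B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed.,
Cambridge University Press, 2015.

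\bibitem[CP16]{CP}
F.~Charles and B.~Poonen, \emph{Bertini irreducibility theorems over finite
fields}, J. Amer. Math. Soc. \textbf{29} (2016), 81--94.

\bibitem[Dri12]{drinfeld}
V.~Drinfeld, \emph{On a conjecture of Deligne}, Mosc. Math. J. \textbf{12}
(2012), 515--542.

\bibitem[EK12]{EK}
H.~Esnault and M.~Kerz, \emph{A finiteness theorem for Galois representations of
function fields over finite fields (after Deligne)}, Acta Math. Vietnam.
\textbf{37} (2012), 531--562.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Mil86]{milne}
J.~S. Milne, \emph{Jacobian varieties}, Arithmetic geometry (Storrs, Conn.,
1984), Springer, 1986, pp.~167--212.

\bibitem[Poo04]{poonen}
B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2)
\textbf{160} (2004), 1099--1127.

\bibitem[Sti09]{stichtenoth}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed.,
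Springer, 2009.

\bibitem[Wei54]{weil}
A.~Weil, \emph{Sur les crit\`eres d'\'equivalence en g\'eom\'etrie
alg\'ebrique}, Math. Ann. \textbf{128} (1954), 95--127.

\bibitem[Wie06]{wiesend}
G.~Wiesend, \emph{A construction of covers of arithmetic schemes},
J. Number Theory \textbf{121} (2006), 118--131.

\end{thebibliography}

\end{document}
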